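\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cPP{\mathcal{P}^\infty(\bP)}
\def\eps{\varepsilon}
\def\supp{\mathrm{supp}}

\begin{document}
\baselineskip=15pt

\title[Deformed operator means of probability measures]
{Deformed operator means of probability measures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bP$ be the cone of positive invertible operators on a Hilbert space, $M$ an
operator mean of probability measures on $\bP$, and $\sigma$ a Kubo-Ando mean other
than the left trivial one. Hiai and Lim proved that the equation $X=M(X\sigma\mu)$ has
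a unique solution, which lies between all subsolutions and all supersolutions and is an
operator mean as a function of $\mu$. We give a short proof of their theorem. One
scalar inequality yields uniqueness, the order property and monotonicity. One
recursion, in which the measure changes at each step, yields both existence and
monotone continuity.
\end{abstract}

\maketitle

\section{Introduction}

Kubo and Ando \cite{KA} described the means of two positive operators by a few axioms
and identified them with the normalized positive operator monotone functions. Geometric
means of several matrices were constructed much later \cite{ALM,Mo,BH}, and fixed point
equations have since become a standard way to produce means. Lim and P\'alfia \cite{LP}
defined the matrix power means by such an equation, Lawson and Lim \cite{LL} extended
them to operators, and P\'alfia \cite{Pa} obtained a large family of means of
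probability measures from the Banach contraction principle.

Hiai \cite{Hi} and Hiai, Seo and Wada \cite{HSW} showed that a general multivariate mean
can be deformed in this way by a two-variable mean $\sigma$. The version for probability
measures is the main theorem of Hiai and Lim \cite[Theorem 3.1]{HL}. For an operator
mean $M$ of boundedly supported measures on the cone $\bP$ of positive invertible
operators, it states that
$$
X=M(X\sigma\mu)
$$
has a unique solution $M_\sigma(\mu)$, that $M_\sigma$ is an operator mean, and that
\begin{align}\label{F-1.1}
X\le M(X\sigma\mu)\ \mbox{ and }\ M(Y\sigma\mu)\le Y
\quad\implies\quad X\le M_\sigma(\mu)\le Y.
\end{align}
Many of the operator inequalities in \cite{HSW,HL} are derived from this order property.

The proofs in \cite{Hi,HSW,HL}, the only ones we know for a general $M$, share one plan.
Two-sided estimates show that $X\mapsto M(X\sigma\mu)$ strictly decreases the Thompson
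distance, which gives uniqueness. A monotone iteration gives existence, and two more
iterations give the two halves of \eqref{F-1.1}. Monotone continuity then needs a
further limiting argument, which for measures is an iterated limit based on separate
convergence results in $X$ and in $\mu$.

We start instead by comparing a subsolution directly with a supersolution. This takes a
single one-sided estimate, with no metric and no limit, and it settles uniqueness,
\eqref{F-1.1} and monotonicity together. For a monotone sequence $\mu_k\to\mu$ we then
run the recursion
\begin{align}\label{F-1.2}
X_{k+1}=M(X_k\sigma\mu_k).
\end{align}
Its limit is a solution for $\mu$, while the comparison traps $M_\sigma(\mu_k)$ between
that limit and $X_k$. Thus the sequence which proves existence proves continuity as well.

The ingredients have precedents. The comparison is Krasnosel'skii's argument for concave
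operators on cones \cite[Chapter 6]{Kr}. The use of the strict increase of the
representing function of $\sigma$, and the choice of a scalar operator as the initial
point, come from \cite{Hi,HSW,HL}. Passing to the diagonal of a monotone double sequence,
which is the idea behind \eqref{F-1.2}, is familiar in the theory of least fixed points
(see \cite[Section 2]{AJ}), and the convergence of measures that we need is a form of
Slutsky's lemma (see \cite{Bi}). Our contribution is to combine them so that the
theorem requires only one estimate and one iteration. No result of \cite{Hi,HSW,HL} is
used.

Section 2 recalls the definitions and the standard properties of two-variable means.
Section 3 contains the theorem (Theorem \ref{T-3.1}) and its proof.

\section{Definitions}

Let $\cH$ be a Hilbert space, not necessarily separable, and let $\bP$ be the set of
positive invertible operators on $\cH$. We give $\bP$ the norm topology, which is also
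that of the Thompson metric. The strong operator topology is always indicated explicitly,
by SOT. For $0<\eps<1$ put
$$
\Sigma_\eps:=\{A\in\bP:\eps I\le A\le\eps^{-1}I\}.
$$
Every monotone sequence in $\Sigma_\eps$ has an SOT-limit in $\Sigma_\eps$. By $\cPP$ we
mean the set of Borel probability measures $\mu$ on $\bP$ such that $\mu(\supp(\mu))=1$
and $\supp(\mu)\subset\Sigma_\eps$ for some $\eps$. For $\alpha>0$, the image of $\mu$
under $A\mapsto\alpha A$ is written $\alpha.\mu$.

\begin{definition}[\cite{HLL}]\label{D-2.1}
A set $\cU\subset\bP$ is \emph{upper} if $A\in\cU$ and $A\le B$ imply $B\in\cU$. The
\emph{stochastic order} $\mu\le\nu$ on $\cPP$ means that $\mu(\cU)\le\nu(\cU)$ for all
closed upper sets $\cU$.
\end{definition}

A measure lying between two measures supported on $\Sigma_\eps$ is itself supported on
$\Sigma_\eps$, as one sees from the closed upper sets $\{A:A\ge\eps I\}$ and
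$\{A:\|A\|\ge c\}$, $c>\eps^{-1}$. So in the next definition (a) ensures that an $\eps$
as in (b) exists.

\begin{definition}[\cite{HL}]\label{D-2.2}
For measures in $\cPP$, the notation $\mu_k\searrow\mu$ means that
\begin{itemize}
\item[(a)] $\mu_1\ge\mu_2\ge\cdots\ge\mu$;
\item[(b)] with $\eps$ chosen so that all these measures are supported on $\Sigma_\eps$,
we have $\int g\,d\mu_k\to\int g\,d\mu$ for each bounded SOT-continuous real function
$g$ on $\Sigma_\eps$.
\end{itemize}
Reversing the inequalities in (a) defines $\mu_k\nearrow\mu$.
\end{definition}

The choice of $\eps$ in (b) is immaterial, because truncation of the spectrum is an
SOT-continuous retraction of any larger $\Sigma_{\eps'}$ onto $\Sigma_\eps$.

A \emph{two-variable operator mean} $\sigma$ in the sense of \cite{KA} is given on $\bP$
by
\begin{align}\label{F-2.1}
A\sigma B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},
\end{align}
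where the \emph{representing function} $f$ is positive and operator monotone on
$(0,\infty)$, with $f(1)=1$. The case $f\equiv1$ is the \emph{left trivial mean}
$\mathfrak{l}$. We need the following standard facts.
\begin{itemize}
\item[(I)] $\sigma$ is nondecreasing in each variable, $I\sigma I=I$, and
$(\alpha A)\sigma(\alpha B)=\alpha(A\sigma B)$ for $\alpha>0$ \cite{KA}. In particular,
$\sigma$ maps $\Sigma_\eps\times\Sigma_\eps$ into $\Sigma_\eps$.
\item[(II)] $\sigma$ is jointly continuous on $\Sigma_\eps\times\Sigma_\eps$, both in
norm and in SOT. Indeed, polynomial approximation of $x^{\pm1/2}$ and $f$ in
\eqref{F-2.1} shows that it is a uniform norm limit there of polynomials in $A$ and $B$.
\item[(III)] If $\sigma\ne\mathfrak{l}$, then $f$ is strictly increasing, since it is
nondecreasing, nonconstant and, by L\"owner's theorem \cite{Lo}, analytic.
\end{itemize}
For $X\in\bP$ and $\mu\in\cPP$, let $X\sigma\mu$ be the image of $\mu$ under
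$A\mapsto X\sigma A$. It belongs to $\cPP$ by (I) and (II).

\begin{definition}[\cite{HL}]\label{D-2.3}
An \emph{operator mean on $\cPP$} is a map $M:\cPP\to\bP$ which is
\begin{itemize}
\item[(i)] \emph{monotone}: $\mu\le\nu$ implies $M(\mu)\le M(\nu)$;
\item[(ii)] \emph{positively homogeneous}: $M(\alpha.\mu)=\alpha M(\mu)$ for $\alpha>0$;
\item[(iii)] \emph{monotonically continuous}: each of $\mu_k\searrow\mu$ and
$\mu_k\nearrow\mu$ implies $M(\mu_k)\to M(\mu)$ in SOT;
\item[(iv)] \emph{normalized}: $M(\delta_I)=I$.
\end{itemize}
\end{definition}

If $\mu$ is supported on $\Sigma_\eps$, then
$\delta_{\eps I}\le\mu\le\delta_{\eps^{-1}I}$. Hence (i), (ii) and (iv) give
\begin{align}\label{F-2.2}
\supp(\mu)\subset\Sigma_\eps\quad\implies\quad M(\mu)\in\Sigma_\eps.
\end{align}

\section{Deformed operator means}

Fix an operator mean $M$ on $\cPP$ and a two-variable operator mean
$\sigma\ne\mathfrak{l}$ with representing function $f$. The equation to be solved, for
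$\mu\in\cPP$, is
\begin{align}\label{F-3.1}
X=M(X\sigma\mu),\qquad X\in\bP.
\end{align}

\begin{thm}[Hiai and Lim]\label{T-3.1}
The following hold.
\begin{itemize}
\item[(1)] For each $\mu\in\cPP$, equation \eqref{F-3.1} has exactly one solution,
denoted by $M_\sigma(\mu)$.
\item[(2)] For $Y\in\bP$, the inequality $Y\ge M(Y\sigma\mu)$ implies
$Y\ge M_\sigma(\mu)$, and $Y\le M(Y\sigma\mu)$ implies $Y\le M_\sigma(\mu)$.
\item[(3)] $M_\sigma$ is an operator mean on $\cPP$.
\end{itemize}
\end{thm}

Three lemmas precede the proof. The first transfers inequalities from operators to
measures. It is a variant of \cite[Lemma 3.4]{HL} that can be read off from
Definition \ref{D-2.1}.

\begin{lemma}\label{L-3.2}
Let $\mu\le\nu$ in $\cPP$, $X,Y\in\bP$ and $s>0$. If $X\sigma A\le s(Y\sigma A)$ for all
$A\in\supp(\mu)$, then $X\sigma\mu\le s.(Y\sigma\nu)$. In particular, $X\le Y$ implies
$X\sigma\mu\le Y\sigma\nu$.
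\end{lemma}

\begin{proof}
Let $\cU$ be a closed upper set. Then $\cV:=\{A:s(Y\sigma A)\in\cU\}$ is closed and
upper, and contains every $A\in\supp(\mu)$ with $X\sigma A\in\cU$. So
$(X\sigma\mu)(\cU)\le\mu(\cV)\le\nu(\cV)=(s.(Y\sigma\nu))(\cU)$.
\end{proof}

The second lemma is the comparison principle.

\begin{lemma}\label{L-3.3}
Let $\mu\le\nu$ in $\cPP$ and $X,Y\in\bP$. If $X\le M(X\sigma\mu)$ and
$M(Y\sigma\nu)\le Y$, then $X\le Y$.
\end{lemma}

\begin{proof}
Let $t$ be the least number with $X\le tY$, and suppose that $t>1$. Take a compact
interval $J\subset(0,\infty)$ containing the spectra of all $Y^{-1/2}AY^{-1/2}$,
$A\in\supp(\mu)$. By (III),
$$
s:=\max_{x\in J}\frac{tf(x/t)}{f(x)}<t.
$$
Inserting $tf(x/t)\le sf(x)$ into \eqref{F-2.1}, we get
$X\sigma A\le(tY)\sigma A\le s(Y\sigma A)$ for $A\in\supp(\mu)$. Now Lemma \ref{L-3.2},
(i) and (ii) yield
$$
X\le M(X\sigma\mu)\le sM(Y\sigma\nu)\le sY,
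$$
contrary to the minimality of $t$.
\end{proof}

The third lemma concerns the recursion \eqref{F-1.2}.

\begin{lemma}\label{L-3.4}
Let $\mu_k\searrow\mu$ $($resp., $\mu_k\nearrow\mu)$, all measures being supported on
$\Sigma_\eps$. Put $X_1:=\eps^{-1}I$ $($resp., $X_1:=\eps I)$ and
$X_{k+1}:=M(X_k\sigma\mu_k)$. Then $X_k$ decreases $($resp., increases$)$ in SOT to a
solution of \eqref{F-3.1}.
\end{lemma}

\begin{proof}
Consider the decreasing case; for the other, reverse the inequalities in this paragraph.
All $X_k$ lie in $\Sigma_\eps$ by (I) and \eqref{F-2.2}, so $X_2\le X_1$. If
$X_{k+1}\le X_k$, then $X_{k+1}\sigma\mu_{k+1}\le X_k\sigma\mu_k$ by Lemma \ref{L-3.2},
and so $X_{k+2}\le X_{k+1}$. Thus $X_k$ decreases in SOT to some $X\in\Sigma_\eps$, and
$$
X_1\sigma\mu_1\ge X_2\sigma\mu_2\ge\cdots\ge X\sigma\mu.
$$

We check that these measures, all supported on $\Sigma_\eps$, satisfy (b) of
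Definition \ref{D-2.2}. Let $g$ be a bounded SOT-continuous real function on
$\Sigma_\eps$. The set $K_j:=\{X,X_j,X_{j+1},\dots\}$ is SOT-compact, so by (II) the
function $h_j(A):=\max_{Y\in K_j}g(Y\sigma A)$ is SOT-continuous on $\Sigma_\eps$. Also,
$h_j(A)\to g(X\sigma A)$ pointwise and boundedly. Hence
$$
\limsup_{k\to\infty}\int g(X_k\sigma A)\,d\mu_k(A)
\le\lim_{k\to\infty}\int h_j\,d\mu_k=\int h_j\,d\mu
\ \underset{j\to\infty}{\longrightarrow}\ \int g(X\sigma A)\,d\mu(A).
$$
Together with the same inequality for $-g$, this proves (b). By (iii) we may therefore
let $k\to\infty$ in $X_{k+1}=M(X_k\sigma\mu_k)$ and obtain $X=M(X\sigma\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T-3.1}$]
(1), (2)\enspace
Lemma \ref{L-3.4} with $\mu_k=\mu$ provides a solution. Lemma \ref{L-3.3} with $\nu=\mu$
shows that any solution has the properties in (2), and hence is the only one.

(3)\enspace
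Lemma \ref{L-3.3} with $X=M_\sigma(\mu)$ and $Y=M_\sigma(\nu)$ gives (i). Properties (ii)
and (iv) follow from uniqueness, because
$(\alpha X)\sigma(\alpha.\mu)=\alpha.(X\sigma\mu)$ and $I\sigma\delta_I=\delta_I$.

For (iii), let $\mu_k\searrow\mu$ and take $X_k$ from Lemma \ref{L-3.4}, so that $X_k$
decreases to $M_\sigma(\mu)$. Since $M(X_k\sigma\mu_k)=X_{k+1}\le X_k$, part (2) and the
monotonicity just proved give
$$
M_\sigma(\mu)\le M_\sigma(\mu_k)\le X_k.
$$
The monotone sequence $M_\sigma(\mu_k)$ therefore has SOT-limit $M_\sigma(\mu)$. If
$\mu_k\nearrow\mu$, then $X_k\le M(X_k\sigma\mu_k)$, so
$X_k\le M_\sigma(\mu_k)\le M_\sigma(\mu)$, and the conclusion is the same.
\end{proof}

\begin{remark}\label{R-3.5}
Lemma \ref{L-3.3} uses only (i) and (ii), and each case of Lemma \ref{L-3.4} uses only
the corresponding half of (iii). So if (iii) is weakened to downward continuity alone, as
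in the axioms of \cite{KA}, then (1) and both assertions of (2) still hold, and
$M_\sigma$ satisfies the same weakened axioms. The proof of (2) in \cite{HL} uses
continuity in both directions.
\end{remark}

\begin{remark}\label{R-3.6}
With $n$-tuples in place of measures, the argument proves the $n$-variable theorem
\cite[Theorem 2.1]{HSW}. Lemma \ref{L-3.2} is then unnecessary, the integral estimate in
Lemma \ref{L-3.4} is replaced by (II), and the congruence invariance required there
follows from uniqueness just as (ii) does.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AJ}
S. Abramsky and A. Jung, Domain theory, in: Handbook of Logic in Computer Science,
Vol.~3, Oxford University Press, 1994, pp.~1--168.

\bibitem{ALM}
T. Ando, C.-K. Li and R. Mathias, Geometric means,
Linear Algebra Appl. 385 (2004), 305--334.

\bibitem{BH}
R. Bhatia and J. Holbrook, Riemannian geometry and matrix geometric means,
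Linear Algebra Appl. 413 (2006), 594--618.

\bibitem{Bi}
P. Billingsley, Convergence of Probability Measures, 2nd ed., Wiley, New York, 1999.

\bibitem{Hi}
F. Hiai, Operator means deformed by a fixed point method, arXiv:1711.10170.

\bibitem{HLL}
F. Hiai, J. Lawson and Y. Lim, The stochastic order of probability measures on ordered
metric spaces, arXiv:1709.04187.

\bibitem{HL}
F. Hiai and Y. Lim, Operator means of probability measures, arXiv:1901.03858.

\bibitem{HSW}
F. Hiai, Y. Seo and S. Wada, Ando-Hiai type inequalities for multivariate operator means,
arXiv:1804.01881.

\bibitem{Kr}
M. A. Krasnosel'skii, Positive Solutions of Operator Equations, Noordhoff, Groningen, 1964.

\bibitem{KA}
F. Kubo and T. Ando, Means of positive linear operators,
Math. Ann. 246 (1980), 205--224.

\bibitem{LL}
J. Lawson and Y. Lim, Karcher means and Karcher equations of positive definite operators,
Trans. Amer. Math. Soc. Ser. B 1 (2014), 1--22.

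\bibitem{LP}
Y. Lim and M. P\'alfia, Matrix power means and the Karcher mean,
J. Funct. Anal. 262 (2012), 1498--1514.

\bibitem{Lo}
K. L\"owner, \"Uber monotone Matrixfunktionen, Math. Z. 38 (1934), 177--216.

\bibitem{Mo}
M. Moakher, A differential geometric approach to the geometric mean of symmetric
positive-definite matrices, SIAM J. Matrix Anal. Appl. 26 (2005), 735--747.

\bibitem{Pa}
M. P\'alfia, Operator means of probability measures and generalized Karcher equations,
Adv. Math. 289 (2016), 951--1007.

\end{thebibliography}

\end{document}
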